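# Smoothness of perfect complexes forces properness and algebraicity in rigid geometry

Claude

*Autonomous unpublished manuscript*

## Abstract

Montagnani proved that a smooth and proper rigid analytic variety in characteristic zero is algebraizable if and only if its category of perfect complexes is smooth and proper. We show that the smoothness of the category alone implies all the geometric hypotheses. Over an affinoid base of any characteristic, $\mathrm{Perf}(X)$ is smooth if and only if $X$ is the analytification of a smooth and proper algebraic space. We also treat singular spaces, through bounded coherent complexes, and formal schemes.

## Introduction

In algebraic geometry, smoothness and properness are independent conditions, both for a variety and for its category of perfect complexes. For example, $\mathrm{Perf}(\mathbb A^1)$ is smooth and not proper.

Analytic geometry behaves differently. Following the complex analytic theorem of Toën and Vaquié [TV08], Montagnani proved the following [Mon25, Theorem 3.1]. *If $X$ is a smooth and proper rigid analytic variety over a field of characteristic $0$, then $\mathrm{Perf}(X)$ is smooth and proper if and only if $X$ is algebraizable.*

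We remove the hypotheses on $X$ and on the field, and we allow an arbitrary affinoid base. Let $k$ be a complete, non-trivially valued non-Archimedean field of any characteristic. Rigid spaces are quasi-separated and covered by countably many affinoids. Nothing else is assumed about them.

**Theorem A** (Theorem 3.1). *Let $R$ be an affinoid $k$-algebra and $X$ a rigid space over $\mathrm{Sp}(R)$. Then $\mathrm{Perf}(X)$ is smooth over $R$ if and only if $X$ is the analytification of a smooth and proper algebraic space over $R$.*

In particular, if $\mathrm{Perf}(X)$ is smooth, then it is proper. Moreover $X$ is then quasi-compact, separated, smooth and proper over the base. There is a parallel statement for singular spaces.

**Theorem B** (Theorem 3.4). *Let $X$ be a rigid space over $k$. If $\mathrm{Coh}^b(X)$ is smooth over $k$, then $X$ is the analytification of a proper algebraic space. The converse holds when $k$ is perfect.*

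Corollary 3.5 removes the smoothness and properness hypotheses from the criterion for formal schemes in [Mon25] as well.

Smoothness cannot be weakened to the existence of a generator, even a strong one, as the closed unit disc shows. Perfectness is needed for the converse in Theorem B, as an inseparable finite extension of $k$ shows.

The main point is to prove that $X$ is proper. If the category is smooth, the family of skyscraper sheaves over an affinoid open $\mathrm{Sp}(A)$ is defined over a finitely generated subalgebra of $A$. This has two consequences.

- Every closed subvariety of $X$ has many meromorphic functions (Section 1). It follows that properness can be tested on closed curves (Section 2.1).
- The functions on a closed affinoid curve lie in a finitely generated field. By Hensel's lemma, the curve is then finite over the base (Section 2.2).

In Section 3 we build the algebraic space directly from the same family.

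### Relation to other works

The use of skyscraper sheaves as pseudo-perfect objects is due to Toën and Vaquié [TV07, TV08]. Both [TV08] and [Mon25] embed $X$ in a moduli space of simple objects and then apply a theorem on Moishezon spaces. This uses the properness of $X$ from the start, and it takes place over a field. Our proof of Theorem A uses neither of these two tools.

The sequel [Mon26] shows that a smooth and proper $X$ is algebraizable exactly when its category of nuclear modules has a compact generator. It also shows that internal smoothness of that category is equivalent to smoothness of $X$. So, unlike the smoothness of $\mathrm{Perf}(X)$, it does not detect properness.

The converse in Theorem B is due to Lunts [Lun10] for schemes, and we adapt his argument. The algebraization step of Theorem B uses Conrad's preprint [Con], as [Mon25] does.

### Notations and conventions

We write $S=\mathrm{Sp}(R)$. Topological statements refer to the associated adic spaces. We often use that a quasi-compact open subset of an affinoid space is the whole space once it contains all classical points.

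An $R$-linear category is a small, stable, idempotent complete $R$-linear $\infty$-category. It is *smooth* if its diagonal bimodule is compact. It is *proper* if its mapping complexes are perfect over $R$. Tensor products are not completed, and tensor products of complexes are derived.

For an algebraic space $Y$ of finite type over $R$, we write $Y^{\mathrm{an}}$ for its analytification relative to $S$. This is the étale sheaf quotient of the analytification of a presentation of $Y$ (see [CT09, PY16]).

## 1. Smooth categories and families of points

### 1.1. Remarks on smooth categories

Let $\mathscr C$ be an $R$-linear category and $B$ a commutative $R$-algebra. Put $\mathscr C_B=\mathscr C\otimes_{\mathrm{Perf}(R)}\mathrm{Perf}(B)$. As a thick subcategory, it is generated by the objects $F_B$ with $F\in\mathscr C$. We have $\mathrm{Hom}(F_B,G_B)=\mathrm{Hom}(F,G)\otimes_RB$.

**Proposition 1.1** ([SAG, Proposition 11.3.2.4], [TV07, §2]).

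1. *A smooth category is generated, as a thick subcategory, by one object.*
2. *Let $\mathscr C$ be smooth and let $\phi\colon\mathscr C\to\mathrm{Perf}(A)$ be an exact $R$-linear functor. Its $A$-linear extension $\phi_A\colon\mathscr C_A\to\mathrm{Perf}(A)$ is corepresented by an object $P\in\mathscr C_A$. For every $A$-algebra $A'$, the object $P_{A'}$ corepresents the extension of $\phi\otimes_AA'$.*
3. *If $A=\operatorname{colim}B_i$ is a filtered colimit, then $\mathscr C_A=\operatorname{colim}\mathscr C_{B_i}$.*
4. *Smooth and proper categories are of finite type, and categories of finite type are smooth.*

**Setting 1.2.** In Sections 1 and 2, $X$ is a rigid space over $S$ and $\mathscr C$ is a *smooth* $R$-linear category of one of the following two kinds.

- **(P)** $\mathscr C=\mathrm{Perf}(X)$, with $R$ arbitrary.
- **(C)** $\mathscr C=\mathrm{Coh}^b(X)$, with $R=k$.

For a classical point $y$, take the Koszul complex on generators of its maximal ideal in an affinoid neighbourhood. Let $K_y\in\mathrm{Perf}(X)$ be its extension by zero. By Nakayama's lemma, a bounded above complex $M$ with coherent cohomology has zero stalk at $y$ if and only if $K_y\otimes M=0$.

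**Lemma 1.3.** *The space $X$ is quasi-compact.*

*Proof.* Suppose not. Write $X$ as an increasing union of quasi-compact opens $W_n$, and choose distinct classical points $y_n\notin W_n$. Each affinoid open contains only finitely many of them.

Let $\lambda_n(F)$ be the total length of the cohomology of $K_{y_n}\otimes F$. This function is subadditive in triangles, invariant under shifts, and does not increase on passing to summands. So if $G$ generates $\mathscr C$, then for every $F\in\mathscr C$ there is a constant $C$ with $\lambda_n(F)\le C\lambda_n(G)$ for all $n$.

This fails for $F=\bigoplus_nM_n^{\oplus m_n}$ with $m_n>n\lambda_n(G)$, where $M_n=K_{y_n}$ in case (P) and $M_n=\mathcal O_{y_n}$ in case (C). ∎

### 1.2. The family of points

Let $V\subset X$ be an affinoid open. Taking sections over $V$ sends $M\in\mathscr C_B$ to a module $M(V)$ over $\mathcal O(V)\otimes^{\mathbb L}_RB$. This is compatible with base change in $B$ and with shrinking $V$.

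**Construction 1.4.** Fix an affinoid open $U\subset X$. In case (P), put $A=\mathcal O(U)$. In case (C), let $A$ be a Tate algebra surjecting onto $\mathcal O(U)$; note that $A$ is regular. In both cases $\phi(F)=F(U)$ is a perfect $A$-module for every $F\in\mathscr C$. Let $P\in\mathscr C_A$ corepresent $\phi_A$.

In case (P), the categories $\mathscr C_B$ are symmetric monoidal and all their objects are dualizable. Put $\Gamma_B=\mathrm{Hom}_{\mathscr C_B}(\mathcal O,-)$ and $E=P^\vee$. Then
$$\Gamma_A(E\otimes M)\simeq M(U)\otimes_{A\otimes^{\mathbb L}_RA}A\qquad(M\in\mathscr C_A).\tag{1.1}$$
By the Yoneda lemma, this equivalence is restriction to $U$ followed by an $A\otimes_R^{\mathbb L}A$-linear map $c\colon E(U)\to A$. For $M=\mathcal O$, the element $1\in A$ gives a morphism $e\colon\mathcal O\to E$ with $c(e)=1$.

To identify the fibres of $E$, we need a variant of a standard fact from commutative algebra. Flatness is not assumed in it.

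**Lemma 1.5.** *Let $A$ be an affinoid $R$-algebra and $x\colon A\to\kappa$ a point, with $\kappa/k$ finite. If $\kappa$ is perfect over $A\otimes^{\mathbb L}_R\kappa$, then $\mathrm{Sp}(A)\to S$ is smooth at $x$.*

*Proof.* Write $A=R\langle z_1,\dots,z_m\rangle/I$. Choose $g_1,\dots,g_r\in I$ whose differentials at $x$ form a basis of the span of $dI$. Let $Q$ be the localization of $R\langle z\rangle/(g)$ at $x$, and write $A_x=Q/J$. It suffices to show that $J=0$.

By the Jacobian criterion, $Q$ is flat over $R$. Moreover, the localization $(Q',\mathfrak m')$ of $Q\otimes_R\kappa$ at the rational point defined by $x$ is regular. The choice of the $g_i$ gives $JQ'\subset\mathfrak m'^2$.

Let $\Theta\to Q/J$ be a Tate resolution over $Q$, with $\Theta_0=Q$ and finite free terms. The dg algebra $\Lambda=\Theta\otimes_QQ'$ is a model for a localization of $A\otimes_R^{\mathbb L}\kappa$. Hence $\mathrm{Tor}^\Lambda(\kappa,\kappa)$ has finite total dimension.

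The acyclic closure of $\kappa$ over $\Lambda$ is obtained by adjoining, degree by degree, exterior and divided power variables that kill minimal sets of generators of the homology. By the Gulliksen–Schoeller theorem, in the form [Avr98, Theorem 6.3.4], it is a minimal resolution.

Since $JQ'\subset\mathfrak m'^2$, the variables of degree one kill a regular system of parameters of $Q'$. The dg algebra obtained at this stage is quasi-isomorphic to $\Theta\otimes_Q\kappa$, whose first homology is $J\otimes_Q\kappa$. If $J\ne0$, a divided power variable of degree two must be adjoined next. Minimality then makes $\mathrm{Tor}^\Lambda(\kappa,\kappa)$ infinite-dimensional, a contradiction. ∎

**Proposition 1.6.** *Let $x\in U(\kappa)$ with $\kappa/k$ finite, and regard $\kappa$ as an $A$-algebra through $x$. Let $\tilde x$ be the corresponding rational point of $X_\kappa=X\times_S\mathrm{Sp}(\kappa)$.*

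1. *In case (P), the morphism $X\to S$ is smooth, and $(E_\kappa,e)\simeq(\mathcal O_{\tilde x},1)$ on $X_\kappa$.*
2. *In both cases, the support of $P_\kappa$ on $X_\kappa$ is $\{\tilde x\}$.*

*Proof.* (1) Let $y$ be a classical point of an affinoid open $V$. For $M\in\mathscr C_\kappa$, restriction gives an equivalence
$$\Gamma_\kappa(M\otimes K_y)\simeq M(V)\otimes_{\mathcal O(V)}K_y(V).$$
Indeed, it suffices to check this for $M=F_\kappa$, where it holds because $F\otimes K_y$ is supported at $y$.

Now apply (1.1), after base change to $\kappa$, to $K_y$. If $y$ is not the point underlying $x$, we get $E_\kappa(V)\otimes K_y(V)=0$. For every $y\in U$, we get that $c_\kappa\colon E_\kappa(U)\to\kappa$ becomes an equivalence after tensoring with $K_y(U)$.

Since $\kappa$ is finite over $R$, the complex $E_\kappa(V)$ is bounded above with finitely generated cohomology over $\mathcal O(V)$. By Nakayama's lemma, $E_\kappa$ is supported over $x$ and $c_\kappa$ is an equivalence. In particular, $\kappa$ is perfect over $A\otimes_R^{\mathbb L}\kappa$. As $U$ and $x$ are arbitrary, Lemma 1.5 shows that $X\to S$ is smooth. So $X_\kappa$ is also the derived fibre, and (1) follows.

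(2) In case (P) this follows from (1) by duality. In case (C), $\mathscr C_\kappa$ is a thick subcategory of $\mathrm{Coh}^b(X_\kappa)$. Let $z\in X_\kappa$ be a classical point over $y\in X$, and let $M_z$ be the summand of $\mathcal O_y\otimes_k\kappa$ supported at $z$. Then $z$ lies in the support of $P_\kappa$ if and only if $\mathrm{Hom}(P_\kappa,M_z)\neq0$. This complex is $M_z(U)\otimes_{A\otimes_k\kappa}\kappa$, which is non-zero exactly when $z=\tilde x$. ∎

### 1.3. Separatedness and meromorphic functions

By Proposition 1.1(3), $P$ comes from an object $P_0\in\mathscr C_B$, where $B=R[b_1,\dots,b_N]\subset A$ is a finitely generated subalgebra.

We now know that $\mathcal O(V)$ is flat over $R$ in both cases. So $P_0(V)$ is a bounded complex with finitely generated cohomology over the Noetherian ring $\mathcal O(V)\otimes_RB$. Let
$$\mathcal I(V)\subset\mathcal O(V)[t_1,\dots,t_N]$$
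be the annihilator of its cohomology, where $t_i$ acts as $b_i$. By flatness, this ideal is compatible with shrinking $V$.

Let $x\in U(\bar k)$ and $y\in V(\bar k)$ have the same image in $S(\bar k)$. Supports commute with derived base change, so Proposition 1.6(2) gives
$$f(y;b(x))=0\ \text{ for all }f\in\mathcal I(V)\quad\Longleftrightarrow\quad x=y.\tag{1.2}$$

**Definition 1.7.** A quasi-compact rigid space has *enough meromorphic functions* if every reduced irreducible closed subspace $Z$ has the following property. There are a dense Zariski open $Z^\circ\subset Z$ and meromorphic functions $g_1,\dots,g_m$ on $Z$, holomorphic on $Z^\circ$, such that $g\colon Z^\circ(\bar k)\to\bar k^m$ is injective.

**Proposition 1.8.** *The space $X$ is separated and has enough meromorphic functions.*

*Proof.* Substitute $t=b$ in $\mathcal I(V)$. This defines a closed analytic subset $\Sigma\subset U\times_SV$. By (1.2), it has the same classical points as the image of the diagonal $\delta\colon U\cap V\to U\times_SV$.

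Cover $U\cap V$ by finitely many affinoids $W_j$. Then $\delta$ is a closed immersion into the quasi-compact open $O=\bigcup_jW_j\times_SW_j$. The quasi-compact open $O\cap\Sigma$ of $\Sigma$ contains all classical points, so $\Sigma\subset O$. Thus $\Sigma$ and the image of $\delta$ are closed analytic subsets of $O$ with the same classical points, and they coincide. Hence $\delta$ is a closed immersion. As $U$ and $V$ are arbitrary, $X$ is separated.

Next, choose a finite affinoid cover $(U_i)$ of $X$. Let $\mathcal I_i$ and $b^{(i)}$ be the ideal and the generators attached to $U_i$. Choose $d$ such that every $\mathcal I_i(U_j)$ is generated by polynomials of degree at most $d$. The elements of degree at most $d$ form a coherent subsheaf $\mathcal I_{i,\le d}$ of the finite free sheaf $\mathcal O_X[t]_{\le d}$.

Let $Z$ be reduced, irreducible and closed in $X$, and put
$$\mathcal G_i=(\mathcal O_X[t]_{\le d}/\mathcal I_{i,\le d})|_Z.$$
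There is a dense Zariski open $Z^\circ$ on which each $\mathcal G_i$ is free, with a basis consisting of monomials. The coordinates of the remaining monomials in these bases are meromorphic on $Z$ and holomorphic on $Z^\circ$. Let $g$ consist of these coordinates, together with affinoid generators of $R$.

For $y\in Z^\circ(\bar k)$, the value $g(y)$ determines the image of $y$ in $S(\bar k)$. It also determines the specialization at $y$ of each $\mathcal I_{i,\le d}$, as a subspace of $\bar k[t]_{\le d}$.

Suppose $g(x)=g(y)$ and $x\in U_i$. By (1.2), the subspace attached to $x$ vanishes at $b^{(i)}(x)$. Hence so does the subspace attached to $y$. The choice of $d$ and (1.2) now give $x=y$. ∎

## 2. Curves and properness

### 2.1. A curve criterion

We use three results from rigid geometry.

* **Formal models.** A morphism of quasi-compact admissible formal schemes is separated, respectively proper, on generic fibres if and only if it is so on special fibres [BL93, Tem00].
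* **Curves.** A quasi-compact, separated, irreducible rigid space of dimension one is affinoid or projective [FM86].
* **Reduction.** For a reduced affinoid algebra $D$, put $\widetilde D=D^\circ/D^{\circ\circ}$. If $|u|_{\sup}=1$, the reduction of $D\langle u^{-1}\rangle$ is $\widetilde D[\tilde u^{-1}]$. If $\widetilde D$ is a domain, the supremum norm is multiplicative [BGR84, §§6.2.3, 7.2.6].

The next statement does not involve $\mathscr C$.

**Proposition 2.1.** *Let $X$ be a quasi-compact separated rigid space over $S$ with enough meromorphic functions. Suppose that every reduced irreducible closed affinoid curve in $X$ is finite over $S$. Then $X$ is proper over $S$.*

*Proof.* Choose a formal model of $X\to S$, with special fibre $X_s\to S_s$ over the residue field $\tilde k$. For a closed analytic subset $Z\subset X$, let $Z_s\subset X_s$ be the special fibre of its closure in the model. It is the image of $Z$ under specialization, and $Z$ is proper over $S$ if and only if $Z_s$ is proper over $S_s$.

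Suppose that $X$ is not proper. Let $Z$ be a minimal non-proper closed analytic subset, with its reduced structure. It is irreducible. By the hypothesis and the theorem on curves, $n=\dim Z\ge2$. The scheme $Z_s$ has pure dimension $n$, and it has an irreducible component $W$ which is not proper over $S_s$. Let $Z^\circ$ and $g$ be as in Definition 1.7.

*Step 1: an affinoid over the generic point of $W$.* The set $(Z\setminus Z^\circ)_s$ has dimension less than $n$. Choose a non-empty affine formal open in the model of $Z$ whose special fibre lies in $W$ and avoids this set. Its generic fibre is an affinoid $\mathrm{Sp}(D)\subset Z^\circ$, and $\operatorname{Spec}\widetilde D$ is finite and surjective over its special fibre.

Replacing $D$ by a suitable $D\langle u^{-1}\rangle$, we may assume that $\widetilde D$ is a domain of dimension $n$. Specialization then factors through a quasi-finite dominant map
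$$\rho\colon\operatorname{Spec}\widetilde D\to W.$$
The supremum norm of $D$ is a Berkovich point $\eta$. The residue field of $\mathcal H(\eta)$ contains $\widetilde D$, so it has transcendence degree at least $2$ over $\tilde k$.

*Step 2: two meromorphic functions.* Since $g$ is injective on $\bar k$-points, the diagonal of $g\colon\mathrm{Sp}(D)\to\mathbb A^{m,\mathrm{an}}$ is defined by a nilpotent ideal. The same holds for the fibre of $g$ through $\eta$, which is an affinoid over $\mathcal H(g(\eta))$. This fibre has the same dimension as its square, so it has dimension zero.

Hence $\mathcal H(\eta)$ is finite over $\mathcal H(g(\eta))$, which is the completion of the subfield $k(g)\subset\operatorname{Frac}D$. So there are $f_1,f_2\in k(g)$ of absolute value one at $\eta$ whose residues are algebraically independent over $\tilde k$.

Let $w\in k[g]$ be a common denominator of $f_1$ and $f_2$. Some multiple $u=\lambda w^j$, with $\lambda\in k^\times$ and $j\ge1$, has norm one. After replacing $D$ by $D\langle u^{-1}\rangle$, the element $w$ is a unit and $f_1,f_2\in D^\circ$.

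*Step 3: a non-proper curve in $W$.* Let $\overline W$ be a Nagata compactification of $W$ over $S_s$. The image of $\rho$ contains a dense open subset of $W$. Choose an irreducible curve in $\overline W$ which meets this open subset and passes through a closed point of $\overline W\setminus W$.

Its intersection $C$ with $W$ is closed in $W$ and is not proper over $S_s$. Let $\xi\in\operatorname{Spec}\widetilde D$ lie over the generic point of $C$. The residue field of $\xi$ has transcendence degree one. So some non-zero polynomial over $\tilde k$ vanishes at $(\tilde f_1(\xi),\tilde f_2(\xi))$.

Lift this polynomial to $\Phi$ over $k^\circ$, and put $h=\Phi(f_1,f_2)$. Then
$$|h|_{\sup}=1,\qquad\tilde h(\xi)=0.$$

*Step 4: the contradiction.* For large $j$, the product $h'=w^jh$ is a polynomial in $g$, hence a meromorphic function on $Z$. The coherent ideal $\mathcal O_Z\cap h'\mathcal O_Z$ defines a closed analytic subset $Z'$, which meets $\mathrm{Sp}(D)$ in the zero locus of $h$. In particular $Z'\ne Z$.

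By minimality, $Z'$ is proper over $S$. Therefore $C\not\subset Z'_s$. Choose $u\in D^\circ$ such that $\tilde u$ vanishes on $\rho^{-1}(Z'_s)$ but not at $\xi$.

Then $h$ has no zero on $\mathrm{Sp}(D\langle u^{-1}\rangle)$, so it is a unit there. The supremum norm of this algebra is multiplicative, so $h^{-1}$ has norm one. Thus $\tilde h$ is a unit of $\widetilde D[\tilde u^{-1}]$. This contradicts $\tilde h(\xi)=0$. ∎

### 2.2. Closed affinoid subspaces

We return to Setting 1.2.

**Proposition 2.2.** *Every reduced irreducible closed affinoid subspace $Z\subset X$ is finite over $S$.*

*Proof.* Choose an affinoid open $U$ meeting $Z$, and keep the notation $A$, $B$, $P_0$ of Section 1. Let $L$ be the residue field of a minimal prime of $\mathcal O(Z\cap U)$. It is an $A$-algebra. By flatness, the domain $\mathcal O(Z)$ embeds in $L$.

Let $L_0\subset L$ be the subfield generated by the image of $B$. It is finitely generated over the fraction field of the image $\overline R$ of $R$.

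*Step 1: functions give endomorphisms.* Let $a\in\mathcal O(Z)$. We claim that there are $K\in\mathscr C$ and an endomorphism $\theta$ of $K$ such that $\phi(K)\otimes_AL$ is non-zero and $\theta$ acts on its cohomology as the scalar $a$.

In case (C), take $K=\mathcal O_Z$ and $\theta=a$.

In case (P), let $\mathcal J$ be the ideal of $Z$ and put $\widehat{\mathcal O}=\varprojlim\Gamma(X,\mathcal O_X/\mathcal J^n)$. The transition maps are surjective because $Z$ is affinoid. Lift $a$ to $\hat a\in\widehat{\mathcal O}$. Lift generators of $\Gamma(Z,\mathcal J/\mathcal J^2)$ to $f_1,\dots,f_r\in\widehat{\mathcal O}$.

For each affinoid open $V$, the $f_i$ generate the ideal of $Z$ in the $\mathcal J$-adic completion of $\mathcal O(V)$. Completion induces an equivalence on perfect complexes supported on $Z\cap V$ [TT90, Theorem 2.6.3]. So the base changes of the Koszul complex of $(f_i)$ over $\widehat{\mathcal O}$ define a compatible family of perfect complexes on the affinoids $V$. They glue to $K\in\mathrm{Perf}(X)$, and $\hat a$ defines an endomorphism $\theta$.

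The complex $\phi(K)\otimes_AL$ is the Koszul complex over $L$ on the zero sequence, and $\theta$ acts on it by $a$. This proves the claim.

*Step 2: $\mathcal O(Z)\subset L_0$.* By Proposition 1.1(2), there is an isomorphism, natural in $K$,
$$H^*(\phi(K)\otimes_AL)\simeq H^*\mathrm{Hom}\big((P_0)_{L_0},K_{L_0}\big)\otimes_{L_0}L.$$
So multiplication by $a$ on a non-zero $L$-vector space is the base change of an $L_0$-linear map. It follows that $a\in L_0$.

*Step 3: integrality.* Suppose that some $a\in\mathcal O(Z)$ is not integral over $\overline R$. Then $a^{-1}$ lies in a maximal ideal of the Noetherian domain $\overline R[a^{-1}]$. The field $L_0$ is finitely generated over the fraction field of this domain. So the localization at that maximal ideal is dominated by a discrete valuation ring of $L_0$ [Stacks, Tag 00PH]. Its valuation $v$ is trivial on $k$ and satisfies $v(a)<0$.

Choose a prime $\ell$ with $|\ell|=1$, and $\lambda\in k^\times$ with $|\lambda a|_{\sup}<1$. By the binomial series, $1+\lambda a$ has an $\ell^j$-th root in $\mathcal O(Z)$ for every $j$. These roots lie in $L_0$ by Step 2. Hence the non-zero integer $v(1+\lambda a)=v(a)$ is divisible by every power of $\ell$, which is absurd.

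Thus $\mathcal O(Z)$ is integral over $R$. An integral homomorphism of affinoid algebras is finite [BGR84, §6.3.5]. ∎

Combining Lemma 1.3 with Propositions 1.6, 1.8, 2.1 and 2.2 gives the following.

**Corollary 2.3.** *In Setting 1.2, the space $X$ is proper over $S$ and has enough meromorphic functions. In case (P), it is also smooth over $S$.*

## 3. Main theorem

**Theorem 3.1.** *For a rigid space $X$ over $S=\mathrm{Sp}(R)$, the following are equivalent.*

1. *$\mathrm{Perf}(X)$ is smooth over $R$.*
2. *$\mathrm{Perf}(X)$ is of finite type over $R$.*
3. *$\mathrm{Perf}(X)$ is smooth and proper over $R$.*
4. *$X\simeq Y^{\mathrm{an}}$ for a smooth and proper algebraic space $Y$ over $R$.*

We use GAGA in the following form [PY16, §7]. For a proper algebraic space $Y$ over $R$, analytification is an equivalence on derived categories of coherent sheaves. Perfectness can be checked on the completed local rings at closed points, so $\mathrm{Perf}(Y)\simeq\mathrm{Perf}(Y^{\mathrm{an}})$.

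If $Y$ is smooth and proper, so is $\mathrm{Perf}(Y)$ [SAG, Theorem 11.4.0.3]. Hence (4) implies (3). Proposition 1.1(4) gives (3) ⇒ (2) ⇒ (1).

It remains to prove (1) ⇒ (4). In Sections 3.1 and 3.2 we assume that $\mathscr C=\mathrm{Perf}(X)$ is smooth. By Corollary 2.3, $X$ is smooth and proper over $S$.

### 3.1. Algebraic charts

Let $B$ be a smooth $R$-algebra. An object $M\in\mathscr C_B$ defines a perfect complex $M^{\mathrm{an}}$ on $(\operatorname{Spec}B)^{\mathrm{an}}\times_SX$. Let $p$ be the first projection. Then
$$\Gamma_B(M)\in\mathrm{Perf}(B),\qquad\Gamma_B(M)^{\mathrm{an}}\simeq\mathrm Rp_*M^{\mathrm{an}}.\tag{3.1}$$
It suffices to check this for $M=F_B$. There it follows from Kiehl's finiteness theorem [Kie67], the flatness of $X$ over $S$, and flat base change.

Let $T\subset\operatorname{Spec}B$ be open. Call a closed analytic subset $\Sigma\subset T^{\mathrm{an}}\times_SX$ *algebraic along $T$* if, over each affinoid open $V\subset X$, it is the analytification of a closed subset $\Sigma_V\subset T\times_R\operatorname{Spec}\mathcal O(V)$.

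**Lemma 3.2.** *If $\Sigma$ is algebraic along $T$, then $p(\Sigma)$ is the analytification of a closed subset of $T$.*

*Proof.* Choose an immersion $T\subset\mathbb P^N_R$. The closures of the $\Sigma_V$ in $\mathbb P^N_{\mathcal O(V)}$ are compatible with the flat maps given by shrinking $V$. They glue to a closed analytic subset $\overline\Sigma\subset(\mathbb P^N_R)^{\mathrm{an}}\times_SX$, whose part over $T^{\mathrm{an}}$ is $\Sigma$.

Since $X$ is proper, the image of $\overline\Sigma$ in $(\mathbb P^N_R)^{\mathrm{an}}$ is closed analytic. It is algebraic by GAGA, and its intersection with $T^{\mathrm{an}}$ is $p(\Sigma)$. ∎

**Proposition 3.3.** *Let $U\subset X$ be an affinoid open. There are a smooth $R$-algebra $B$, a morphism $e_0\colon\mathcal O\to E_0$ in $\mathscr C_B$, an open $T\subset\operatorname{Spec}B$, and a smooth $S$-morphism $q\colon T^{\mathrm{an}}\to X$ such that:*

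1. *on $T^{\mathrm{an}}\times_SX$, the pair $(E_0^{\mathrm{an}},e_0)$ is the structure sheaf of the graph of $q$, with its unit section;*
2. *$q$ has a section over $U$.*

*Proof.* Put $A=\mathcal O(U)$. The local homomorphisms of $R\to A$ at maximal ideals are flat with geometrically regular closed fibre. Since $R$ is excellent [Kie69], the map $R\to A$ is regular by André's theorem [And74]. By Popescu's theorem [Pop86], $A$ is a filtered colimit of smooth $R$-algebras.

So the pair $(E,e)$ of Construction 1.4 comes from a pair $(E_0,e_0)$ over a smooth $R$-algebra $B$ mapping to $A$. Let $\iota\colon U\to(\operatorname{Spec}B)^{\mathrm{an}}$ be the induced map.

Call a closed point of $\operatorname{Spec}B$ *marked* if it is the image of a classical point of $U$. By Proposition 1.6, the fibre of $(E_0,e_0)$ at a marked point becomes $(\mathcal O_{\tilde x},1)$ after a finite field extension.

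We start with $T=\operatorname{Spec}B$ and repeatedly remove closed subsets containing no marked point. The map $\iota$ continues to factor through $T^{\mathrm{an}}$.

*Step 1: $E_0$ is a structure sheaf.* Consider the supports of $H^i(E_0^{\mathrm{an}})$ for $i\ne0$, and of the cokernel of $e_0\colon\mathcal O\to H^0(E_0^{\mathrm{an}})$. They are algebraic along $T$. They avoid the fibres over marked points, by Nakayama's lemma and the local flatness criterion. Indeed, a perfect complex on a flat family whose derived fibre is a sheaf is itself a flat sheaf near that fibre.

Remove their images, using Lemma 3.2. Now $E_0^{\mathrm{an}}=\mathcal O_D$ for a closed subspace $D\subset T^{\mathrm{an}}\times_SX$. Over each affinoid $V$, this subspace is the analytification of a closed subscheme $D_V$, with ideal $I_V$.

*Step 2: $D$ is a graph.* Over $V$, the sheaf $\Omega_{D/T^{\mathrm{an}}}$ is the analytification of the cokernel of
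$$d\colon I_V\to\mathcal O_{D_V}\otimes_{\mathcal O(V)}\Omega_{X/S}(V).$$
So its support is algebraic along $T$, and it avoids the fibres over marked points. After removing its image, $D\to T^{\mathrm{an}}$ is proper and unramified, hence finite.

By (1.1), the map of perfect complexes $e_0\colon B\to\Gamma_B(E_0)$ becomes an equivalence over $A$. So the support of its cone contains no marked point, and we remove it. By (3.1), $\mathcal O\to p_*\mathcal O_D$ is now an isomorphism. Therefore $D$ is the graph of an $S$-morphism $q\colon T^{\mathrm{an}}\to X$.

*Step 3: the section.* Pulling back along $\iota$, we see that $E$ induces on $U\times_SX$ the structure sheaf of the graph of $q\iota$. On $U\times_SU$, the map $c$ of Construction 1.4 gives a morphism from this sheaf to $\mathcal O_\Delta$ sending $1$ to $1$. So the diagonal is a closed subspace of the graph of $q\iota$. This says that $q\iota$ is the inclusion of $U$.

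*Step 4: smoothness.* Both $T^{\mathrm{an}}$ and $X$ are smooth over $S$, and $dq$ is surjective along $\iota(U)$. Hence $q$ is smooth at the marked points. The non-smooth locus of $D\to X$ is algebraic along $T$, because over $V$ it is the analytification of the non-smooth locus of $D_V\to\operatorname{Spec}\mathcal O(V)$. Removing its image finishes the proof. ∎

### 3.2. Construction of the algebraic space

*Proof of Theorem 3.1, (1) ⇒ (4).* Apply Proposition 3.3 to the members of a finite affinoid cover of $X$. We obtain data $(B_i,E_i,e_i,T_i,q_i)$. Put $T=\coprod T_i$, and let $q\colon T^{\mathrm{an}}\to X$ be the resulting smooth morphism. It has sections locally on $X$.

Consider the perfect complex
$$N_{ij}=\Gamma_{B_i\otimes_RB_j}(E_i\otimes E_j),$$
with its section $e_i\otimes e_j$. Since $q_i$ is flat, the pullbacks of the two graphs to $T_i^{\mathrm{an}}\times_ST_j^{\mathrm{an}}\times_SX$ are Tor-independent. Their intersection is $T_i^{\mathrm{an}}\times_XT_j^{\mathrm{an}}$. It is a closed subspace of $T_i^{\mathrm{an}}\times_ST_j^{\mathrm{an}}$ because $X$ is separated.

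By (3.1), the restriction of $N_{ij}^{\mathrm{an}}$ to $T_i^{\mathrm{an}}\times_ST_j^{\mathrm{an}}$ is the structure sheaf of this subspace, with unit section $e_i\otimes e_j$. The annihilators of these sections therefore define a closed subscheme $\mathcal R\subset T\times_RT$ with
$$\mathcal R^{\mathrm{an}}=T^{\mathrm{an}}\times_XT^{\mathrm{an}}.$$

Inclusions of closed subschemes and smoothness of morphisms can be checked after analytification. So $\mathcal R$ is a smooth equivalence relation on $T$. The quotient $Y=T/\mathcal R$ is an algebraic space [Stacks, Tag 04S6], and it is smooth, separated and of finite type over $R$.

Analytification of étale sheaves preserves colimits and fibre products. Since $q$ has local sections, we obtain
$$Y^{\mathrm{an}}=T^{\mathrm{an}}/\mathcal R^{\mathrm{an}}=X.$$

It remains to check that $Y$ is proper. By the weak form of Chow's lemma [Stacks, Tag 089J], there is a proper surjection $Y'\to Y$ with $Y'$ locally closed in $\mathbb P^N_R$. Then $Y'^{\mathrm{an}}$ is closed in $(\mathbb P^N_R)^{\mathrm{an}}\times_SX$, so it is proper over $S$. Hence it is closed in $(\mathbb P^N_R)^{\mathrm{an}}$. By GAGA, $Y'$ is closed in $\mathbb P^N_R$. Thus $Y'$, and therefore $Y$, is proper over $R$. ∎

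### 3.3. Bounded coherent complexes

A proper rigid space over $k$ is *Moishezon* if each reduced irreducible component $Z$ has $\dim Z$ algebraically independent meromorphic functions. Conrad proved that the Moishezon spaces are exactly the analytifications of proper algebraic spaces over $k$ [Con].

**Theorem 3.4.** *Let $X$ be a rigid space over $k$. If $\mathrm{Coh}^b(X)$ is smooth over $k$, then $X\simeq Y^{\mathrm{an}}$ for a proper algebraic space $Y$. The converse holds if $k$ is perfect.*

*Proof.* Suppose that $\mathrm{Coh}^b(X)$ is smooth. By Corollary 2.3, $X$ is proper and has enough meromorphic functions. Let $Z$ be an irreducible component, with $Z^\circ$ and $g$ as in Definition 1.7. Since $g$ has finite fibres, the Zariski closure of $g(Z^\circ)$ in $\mathbb A^m$ has dimension at least $\dim Z$. So $X$ is Moishezon, and Conrad's theorem applies.

Conversely, let $k$ be perfect and $Y$ a proper algebraic space. By GAGA, it suffices to show that $\mathrm{Coh}^b(Y)$ is smooth. By the Künneth formula,
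$$\boxtimes\colon\mathrm{Coh}^b(Y)\otimes_k\mathrm{Coh}^b(Y)\to\mathrm{Coh}^b(Y\times Y)$$
is fully faithful.

We show that its image contains every complex supported on $Z\times Z'$, for reduced closed subspaces $Z,Z'\subset Y$. We argue by induction on $\dim Z+\dim Z'$. By dévissage, it suffices to treat complexes pushed forward from $Z\times Z'$.

Choose dense smooth affine opens $V\subset Z$ and $V'\subset Z'$. The category $\mathrm{Coh}^b(V\times V')$ is generated by the structure sheaf. It is the Verdier quotient of $\mathrm{Coh}^b(Z\times Z')$ by the complexes supported on
$$\big((Z\setminus V)\times Z'\big)\cup\big(Z\times(Z'\setminus V')\big).$$
These complexes lie in the image by induction, and so does $\mathcal O_Z\boxtimes\mathcal O_{Z'}$. Hence $\boxtimes$ is an equivalence.

Let $\omega$ be the dualizing complex of $Y$, and let $\mathbb D\colon\mathrm{Coh}^b(Y)^{\mathrm{op}}\simeq\mathrm{Coh}^b(Y)$ be Grothendieck duality. Then
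$$\mathrm{Hom}(F\boxtimes\mathbb DG,\Delta_*\omega)\simeq\mathrm{Hom}(F\otimes\mathbb DG,\omega)\simeq\mathrm{Hom}(F,G).$$
So the diagonal bimodule is represented by $\Delta_*\omega$, and is therefore compact. ∎

### 3.4. Formal setting

As in [Mon25], suppose now that $k$ is discretely valued of characteristic $0$, with valuation ring $\mathcal O_k$. A formal scheme over $\mathcal O_k$ is *algebraizable* if it is the completion of an algebraic space over $\mathcal O_k$. By [Mon25, Theorem 3.13], a smooth and proper formal scheme is algebraizable if and only if its category of perfect complexes is smooth and proper.

**Corollary 3.5.** *Let $\mathfrak X$ be a formal scheme topologically of finite type over $\mathcal O_k$. Then $\mathrm{Perf}(\mathfrak X)$ is smooth over $\mathcal O_k$ if and only if $\mathfrak X$ is smooth, proper and algebraizable.*

*Proof.* The "if" direction is part of the theorem just quoted. Suppose that $\mathrm{Perf}(\mathfrak X)$ is smooth.

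The proofs of Lemma 1.5 and Proposition 1.6(1) apply with $R=\mathcal O_k$. One replaces affinoids by affine formal opens, classical points by closed points of $\mathfrak X$, and $\kappa$ by a finite extension of $\tilde k$. They show that $\mathfrak X$ is smooth over $\mathcal O_k$. In particular, it is flat and regular.

The functor $\mathrm{Perf}(\mathfrak X)_k\to\mathrm{Perf}(\mathfrak X^{\mathrm{rig}})$ is fully faithful, because $\mathfrak X$ is Noetherian. Every coherent sheaf on $\mathfrak X^{\mathrm{rig}}$ has a coherent model, which is perfect by regularity. So this functor is an equivalence, and $\mathrm{Perf}(\mathfrak X^{\mathrm{rig}})$ is smooth over $k$.

By Theorem 3.1, $\mathfrak X^{\mathrm{rig}}$ is proper. Hence its flat model $\mathfrak X$ is proper, and so is $\mathrm{Perf}(\mathfrak X)$. The quoted theorem now shows that $\mathfrak X$ is algebraizable. ∎
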